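\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}

\newcommand{\dtw}{\mathrm{dtw}}
\newcommand{\gw}{\mathrm{gw}}
\newcommand{\dep}{\mathrm{depth}}

\title{Recoloring digraphs of bounded directed treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$k$-dicoloring} of a digraph gives one of $k$ colors to each vertex so that no directed cycle is monochromatic. In an $n$-vertex digraph of directed treewidth $t$, any two $(t+2)$-dicolorings can be joined by changing one vertex at a time. The best known bound on the number of changes was $O_t(n^{t+1})$ (Nisse, Picasarri-Arrieta and Sau 2024).

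We prove that $O(t\cdot n^2)$ changes suffice. Hence the quadratic bound predicted by Cereceda's conjecture holds for every fixed directed treewidth. Both the number of colors and the exponent are optimal. With $(1+\varepsilon)(t+1)$ colors, where $0<\varepsilon\le 1$, the bound becomes $O(n^2/\varepsilon)$ with a constant independent of $t$.

The same results hold for Kelly-width and DAG-width. Given a decomposition, the recoloring sequences can be computed in polynomial time.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small changes, each of which yields a solution, and how many changes are needed (see the surveys~\cite{Heuvel,Nishimura}). We study the second question for colorings of digraphs.

Throughout, $D=(V,A)$ is a finite digraph on $n$ vertices. It has no loop, but it may have two opposite arcs between two vertices. All cycles, paths and walks of $D$ are directed. A \emph{$k$-dicoloring} of $D$ is a map $\alpha:V\to\{1,\ldots,k\}$ with no monochromatic cycle~\cite{NeumannLara}. Replacing each edge of a graph $G$ by two opposite arcs gives a \emph{bidirected} graph whose dicolorings are the proper colorings of $G$. So the notions below extend their undirected counterparts.

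The \emph{$k$-recoloring graph} $R_k(D)$ has the $k$-dicolorings of $D$ as vertices, and an edge between any two that differ on a single vertex. We call $D$ \emph{$k$-mixing} when $R_k(D)$ is connected, and we call the diameter of $R_k(D)$ the \emph{$k$-recoloring diameter} of $D$.

Cereceda~\cite{Cereceda} conjectured that $d$-degenerate graphs have a quadratic $k$-recoloring diameter for every $k\ge d+2$. In the formulation of Bousquet and Heinrich~\cite{BH}, the constant may depend on $d$. They proved the bound $O_d(n^{d+1})$, and the conjecture is open even for $d=2$. It holds for chordal graphs~\cite{BJLPP}. Bonamy and Bousquet~\cite{BB} proved that it also holds when degeneracy is replaced by treewidth (see~\cite{Feghali} for a short proof).

\medskip

Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald~\cite{BHNPR} extended the problem and the conjecture to digraphs. Nisse, Picasarri-Arrieta and Sau~\cite{NPS} then considered the directed versions of treewidth. The standard one is the \emph{directed treewidth} $\dtw(D)$ of Johnson, Robertson, Seymour and Thomas~\cite{JRST}, whose definition is recalled in Section~\ref{sec:widths}. For $t=\dtw(D)$, it is shown in~\cite{NPS} that the $k$-recoloring diameter is $O_t(n^{t+1})$ when $k\ge t+2$, and $O(n^2)$ when $k\ge\frac32(t+1)$.

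With only two more colors than the width, a quadratic bound is obtained in~\cite{NPS} for the more restrictive \emph{D-width} of Safari~\cite{Safari}. That result does not cover directed treewidth, because D-width is not bounded by any function of directed treewidth~\cite{AKKRS}. Whether $\dtw(D)+2$ colors give a quadratic diameter thus remained open. We prove that they do.

\begin{theorem}\label{thm:dtw}
Let $D$ be a digraph with $\dtw(D)\le t$, and let $k\ge t+2$. The $k$-recoloring diameter of $D$ is at most
\[
\left\lceil \frac{t+1}{k-t-1}\right\rceil\cdot n(n+1)+2n .
\]
\end{theorem}

For $k=t+2$, the bound is $O(t\cdot n^2)$. It is therefore $O(n^3)$ even when $t$ grows with $n$. For $k\ge(1+\varepsilon)(t+1)$, the first factor is at most $\lceil 1/\varepsilon\rceil$, so the ratio $\frac32$ of~\cite{NPS} can be replaced by any constant larger than $1$.

Theorem~\ref{thm:dtw} is tight in two respects for every $t\ge 1$. Recall that the directed treewidth of a bidirected graph equals the treewidth of the original graph~\cite{JRST}. First, the bidirected clique on $t+1$ vertices is not $(t+1)$-mixing. Second, there are chordal graphs of treewidth $t$ whose $(t+2)$-recoloring diameter is $\Omega(n^2)$~\cite{BJLPP}. We do not know whether the factor $t$ is needed, whereas the bounds for treewidth~\cite{BB} and D-width~\cite{NPS} have absolute constants. We return to this point in Section~\ref{sec:further}.

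\medskip

The proofs for treewidth and D-width rely on the fact that, along a branch of the decomposition, a vertex that has left the bags never returns. This fails in a directed tree decomposition. There, a vertex can disappear from the separators and reappear later, and two sibling subtrees can each contain part of the separator of the other. Our argument uses no relation at all between different separators. It applies to a parameter that we call the \emph{guard width} $\gw(D)$, defined in Section~\ref{sec:guard}.

\begin{theorem}\label{thm:gw}
The bound of Theorem~\ref{thm:dtw} holds for every digraph $D$ with $\gw(D)\le t$ and every $k\ge t+2$.
\end{theorem}

The proof alternates two operations. The first removes colors from a subtree while the rest of the digraph is left unchanged. Such an operation is central in~\cite{BB}, where it is applied to colorings in a special form. Our version applies to every dicoloring and every color. The second operation fixes classes of a greedy coloring and continues with fewer colors. This induction appears in the bound of~\cite{BB} in terms of the grundy number and in the ``full colors'' of~\cite{BH}. Both were adapted to digraphs in~\cite{NPS}.

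In Section~\ref{sec:widths}, we show that $\gw(D)\le\dtw(D)$, which yields Theorem~\ref{thm:dtw}. We also treat Kelly-width~\cite{HK} and DAG-width~\cite{BDHKO}. For these two parameters as well, the exponent in the previous bounds grew with the width~\cite{NPS}.

\begin{corollary}\label{cor:other}
The bound of Theorem~\ref{thm:dtw} holds for every digraph of Kelly-width or DAG-width at most $t+1$ and every $k\ge t+2$.
\end{corollary}

Each proof describes its recoloring sequence explicitly, and the sequence can be computed in polynomial time from the decomposition.

\section{Preliminaries}

A \emph{recoloring sequence} is a walk in $R_k(D)$. The distance between two dicolorings $\alpha$ and $\beta$ in $R_k(D)$ is denoted by $d(\alpha,\beta)$. A color is \emph{absent} from a set of vertices if no vertex of the set has this color in the current dicoloring. We identify a strongly connected component with its vertex set and call it a \emph{strong component}.

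Let $S\subseteq V$. A \emph{guard} of $S$ is a set $X\subseteq V\setminus S$ that meets every cycle having both a vertex in $S$ and a vertex outside $S$. For instance, if $S$ is a strong component of $D-X$, then $X$ is a guard of $S$.

\begin{lemma}\label{lem:rename}
Let $\alpha$ be a dicoloring, let $X$ be a guard of $S$, and let $b$ be a color absent from $S\cup X$. For every color $a$, the vertices of $S$ colored $a$ can be recolored with $b$ one at a time, in any order.
\end{lemma}

\begin{proof}
Only the class of $b$ gains vertices. So if some step creates a monochromatic cycle $C$, then $C$ is colored $b$. If $C$ avoids $S$, then $C$ was already colored $b$ in $\alpha$. If $C$ is contained in $S$, then $C$ was colored $a$ in $\alpha$, because $b$ was absent from $S$. In the remaining case, $C$ contains a vertex of $X$. No vertex of $X$ has been recolored, so this vertex is not colored $b$. Each case gives a contradiction.
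\end{proof}

\section{Bounded guard width digraphs}\label{sec:guard}

We prove Theorem~\ref{thm:gw} in this section. We first define guarded forests and associate a greedy dicoloring $\gamma$ to each of them. We then show that any small enough set of colors can be removed from the digraph in a quadratic number of steps. Finally, we use this to reach $\gamma$ from an arbitrary dicoloring.

\subsection{Guarded forests}

Let $F$ be a rooted forest with vertex set $V$. Its edges need not be related to the arcs of $D$. For $v\in V$, let $S_v$ be the set consisting of $v$ and its descendants. Let $\dep(v)$ be the number of vertices on the path of $F$ from the root of its tree to $v$. The sum of the depths equals $n$ plus the number of pairs of distinct vertices one of which is a descendant of the other. Hence
\begin{equation}\label{eq:depth}
\sum_{v\in V}\dep(v)\le \frac{n(n+1)}{2}.
\end{equation}

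A \emph{guarded forest} of $D$ is such a forest $F$ together with a guard $X_v$ of $S_v$ for each $v\in V$. Its \emph{width} is the maximum size of a set $X_v$. The \emph{guard width} $\gw(D)$ is the minimum width of a guarded forest of $D$. Note that $X_v$ may contain any vertex outside $S_v$, and not only ancestors of $v$.

For $U\subseteq V$, let $F|_U$ be the rooted forest on $U$ in which the parent of a vertex is its nearest proper ancestor in $U$, if it has one.

\begin{remark}\label{rem:restrict}
The forest $F|_U$, together with the sets $X_v\cap U$ for $v\in U$, is a guarded forest of $D[U]$. No vertex has a larger depth in $F|_U$ than in $F$.
\end{remark}

\begin{proof}
The subtree of $v$ in $F|_U$ has vertex set $S_v\cap U$. A cycle of $D[U]$ with a vertex in $S_v\cap U$ and a vertex in $U\setminus S_v$ meets $X_v$, and it does so inside $U$. The statement on depths is clear.
\end{proof}

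Fix a guarded forest of width at most $t$, and a linear order on $V$ in which each vertex comes before its children. We define the \emph{greedy dicoloring} $\gamma$ along this order: $\gamma(v)$ is the least positive integer that is not the color of a vertex of $X_v$ coming before $v$. For $j\ge0$, we set
\[
U_j=\{v\in V:\gamma(v)>j\}.
\]

\begin{lemma}\label{lem:greedy}
The map $\gamma$ is a $(t+1)$-dicoloring of $D$. Moreover, $|X_v\cap U_j|\le t-j$ for every $j$ and every $v\in U_j$.
\end{lemma}

\begin{proof}
Since $|X_v|\le t$, we have $\gamma(v)\le t+1$. Let $C$ be a cycle and let $v$ be its last vertex in the order. As $D$ has no loop, $C$ has other vertices. They all come before $v$, so they lie outside $S_v$. Thus $C$ contains a vertex $x\in X_v$, and $x$ comes before $v$. We get $\gamma(x)\ne\gamma(v)$, so $C$ is not monochromatic.

If $v\in U_j$, then $\gamma$ uses each of the colors $1,\ldots,j$ on $X_v$. Hence at least $j$ vertices of $X_v$ lie outside $U_j$.
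\end{proof}

\subsection{Removing colors}

The next lemma is the main step. It makes no assumption on the initial dicoloring, and the colors to be removed are allowed to appear on the guard. This is what lets us treat sibling subtrees one after the other, even when each of them contains part of the guard of the other.

\begin{lemma}\label{lem:clear}
Consider a guarded forest of $D$ of width at most $t$, and let $s\ge1$ and $k\ge t+1+s$. For every vertex $v$, every set $P$ of $s$ colors and every $k$-dicoloring $\alpha$, there is a recoloring sequence starting from $\alpha$ such that:
\begin{enumerate}[(i)]
\item only vertices of $S_v$ are recolored;
\item each $u\in S_v$ is recolored at most $\dep(u)-\dep(v)+1$ times;
\item at the end, all the colors of $P$ are absent from $S_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S_v|$, proving the statement for all $P$ and $\alpha$ simultaneously. Since $|X_v\cup\{v\}|\le t+1$, there is a set $Q$ of $s$ colors absent from $X_v\cup\{v\}$.

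Let $w_1,\ldots,w_p$ be the children of $v$, where $p=0$ if $v$ is a leaf. For $i=1,\ldots,p$ in turn, apply the induction hypothesis to $w_i$, the set $Q$ and the current dicoloring. The $i$-th application modifies only $S_{w_i}$. The sets $S_{w_i}$ are pairwise disjoint, and they are disjoint from $X_v\cup\{v\}$. So a color of $Q$ never returns to a subtree that has been treated, and never appears on $X_v\cup\{v\}$. After these $p$ applications, all the colors of $Q$ are absent from $S_v\cup X_v$. So far, each $u\in S_v$ has been recolored at most $\dep(u)-\dep(v)$ times.

Since $|P|=|Q|$, there is a bijection $\pi:P\setminus Q\to Q\setminus P$. For each $a\in P\setminus Q$ in turn, recolor with $\pi(a)$ all the vertices of $S_v$ colored $a$. As $\pi$ is injective, $\pi(a)$ is still absent from $S_v\cup X_v$ when $a$ is considered. So these recolorings are valid by Lemma~\ref{lem:rename}.

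No vertex receives a color of $P$ in this last phase. Hence each vertex is recolored at most once during the phase, which gives~(ii). The colors of $P\setminus Q$ have been removed from $S_v$, and those of $P\cap Q$ have remained absent, which gives~(iii). Condition~(i) holds by construction.
\end{proof}

Applying Lemma~\ref{lem:clear} to the roots one after the other gives the following.

\begin{corollary}\label{cor:clear}
Under the assumptions of Lemma~\ref{lem:clear}, every $k$-dicoloring can be transformed into one that uses no color of $P$, by recoloring each vertex $u$ at most $\dep(u)$ times.
\end{corollary}

\subsection{Reaching the greedy dicoloring}

Fix a guarded forest $F$ of width at most $t$, its greedy dicoloring $\gamma$, and an integer $k\ge t+2$. Set $s=k-t-1$. A $k$-dicoloring $\alpha$ is \emph{$j$-settled} if $\alpha^{-1}(c)=\gamma^{-1}(c)$ for every color $c\le j$. Every dicoloring is $0$-settled. For $j\ge t+1$, the only $j$-settled dicoloring is $\gamma$.

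\begin{lemma}\label{lem:round}
Let $0\le j\le t$. Every $j$-settled $k$-dicoloring can be transformed into a $(j+s)$-settled one so that each vertex $u$ is recolored at most $\dep(u)+1$ times if $j<\gamma(u)\le j+s$, and at most $\dep(u)$ times otherwise.
\end{lemma}

\begin{proof}
Let $\alpha$ be $j$-settled. The vertices of $U_j$ have colors in $K=\{j+1,\ldots,k\}$, and no other vertex does. Hence any recoloring sequence of $D[U_j]$ that uses only colors of $K$ is also a recoloring sequence of $D$.

By Remark~\ref{rem:restrict} and Lemma~\ref{lem:greedy}, $F|_{U_j}$ gives a guarded forest of $D[U_j]$ of width at most $t-j$. Moreover,
\[
|K|=k-j=(t-j)+1+s .
\]
The set $P=\{j+1,\ldots,j+s\}$ is contained in $K$. So Corollary~\ref{cor:clear} applies to $D[U_j]$, with the colors of $K$ and the set $P$. After recoloring each vertex $u$ at most $\dep(u)$ times, we obtain a $j$-settled dicoloring of $D$ that uses no color of $P$.

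Now give the color $\gamma(u)$ to each vertex $u$ with $\gamma(u)\in P$, one vertex at a time. During this phase, the class of each $c\in P$ is a subset of $\gamma^{-1}(c)$, so it contains no cycle. The other classes only lose vertices, and those of the colors $1,\ldots,j$ do not change. Thus every step is valid, and the final dicoloring is $(j+s)$-settled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gw}]
Let $r=\lceil (t+1)/s\rceil$, so that $(r-1)s\le t$ and $rs\ge t+1$. Starting from any $k$-dicoloring $\alpha$, apply Lemma~\ref{lem:round} for $j=0,s,\ldots,(r-1)s$. The final dicoloring is $rs$-settled, so it is $\gamma$.

For each vertex $u$, exactly one of these values of $j$ satisfies $j<\gamma(u)\le j+s$. So $u$ is recolored at most $r\cdot\dep(u)+1$ times in total. By~\eqref{eq:depth},
\[
d(\alpha,\gamma)\le r\cdot\frac{n(n+1)}{2}+n .
\]
Since $\gamma$ does not depend on $\alpha$, any two $k$-dicolorings are at distance at most $r\cdot n(n+1)+2n$.
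\end{proof}

\section{Directed treewidth, Kelly-width and DAG-width}\label{sec:widths}

It remains to build a guarded forest from each kind of decomposition. Together with Theorem~\ref{thm:gw}, Lemma~\ref{lem:dtw} proves Theorem~\ref{thm:dtw}, and Lemmas~\ref{lem:kelly} and~\ref{lem:dag} prove Corollary~\ref{cor:other}.

\subsection{Directed treewidth}

We use the definition of~\cite{JRST}, as stated in~\cite{NPS}. A \emph{directed tree decomposition} of $D$ consists of a rooted tree $T$, a partition of $V$ into non-empty \emph{bags} $W_p$ indexed by the nodes $p$ of $T$, and a set $Y_e\subseteq V$ for each edge $e$ of $T$. Let $V_p$ be the union of the bags of $p$ and its descendants. For each edge $e$ joining a node $p$ to its parent, it is required that:
\begin{itemize}
\item $Y_e$ is disjoint from $V_p$;
\item $Y_e$ meets every walk that has both ends in $V_p$ and some vertex outside $V_p$.
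\end{itemize}
Let $H_p$ be the union of $W_p$ and of the sets $Y_e$ over the edges $e$ incident with $p$. The \emph{width} of the decomposition is $\max_p|H_p|-1$, and $\dtw(D)$ is the minimum width of a directed tree decomposition of $D$.

\begin{lemma}\label{lem:dtw}
Every digraph $D$ satisfies $\gw(D)\le\dtw(D)$.
\end{lemma}

\begin{proof}
Take a directed tree decomposition of width $t$. For a node $p$, set $Y_p=Y_e$ if $e$ joins $p$ to its parent, and $Y_p=\emptyset$ if $p$ is the root. A cycle is a closed walk that can be started at any of its vertices, so $Y_p$ is a guard of $V_p$.

We build a rooted tree $F$ on $V$ by replacing each node $p$ with a path on its bag $W_p=\{w_1,\ldots,w_m\}$. The vertex $w_i$ is the parent of $w_{i+1}$, and $w_m$ is the parent of the first vertex of $W_q$ for each child $q$ of $p$. Then $S_{w_i}=V_p\setminus\{w_1,\ldots,w_{i-1}\}$. We set
\[
X_{w_i}=Y_p\cup\{w_1,\ldots,w_{i-1}\},
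\]
which is disjoint from $S_{w_i}$. Consider a cycle with a vertex in $S_{w_i}$ and a vertex outside $S_{w_i}$. Either it contains one of $w_1,\ldots,w_{i-1}$, or it has a vertex outside $V_p$ and therefore meets $Y_p$. So $X_{w_i}$ is a guard of $S_{w_i}$. Finally, $X_{w_i}\subseteq H_p\setminus\{w_i\}$, so $|X_{w_i}|\le t$.
\end{proof}

\subsection{Kelly-width}

We use the characterization of Kelly-width by directed elimination orderings~\cite{HK}, with the order reversed. A digraph has Kelly-width at most $t+1$ if and only if its vertices can be linearly ordered so that $|Z_v|\le t$ for every $v$. Here $Z_v$ is the set of vertices before $v$ that can be reached from $v$ by a path whose internal vertices all come after $v$.

\begin{lemma}\label{lem:kelly}
If $D$ has Kelly-width at most $t+1$, then $\gw(D)\le t$.
\end{lemma}

\begin{proof}
Take such an order, and let $D_v$ be the subdigraph induced by $v$ and the vertices after $v$. We build a forest from the top. Its roots are the first vertices of the strong components of $D$. Whenever $v$ has been chosen as the first vertex of a set $S$, its children are the first vertices of the strong components of $D[S\setminus\{v\}]$. With this construction, $S_v=S$.

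We claim that $S_v$ is a strong component of $D_v$. It is strongly connected and contained in $D_v$, so we only need to check maximality. This is clear when $v$ is a root. Otherwise, let $u$ be the parent of $v$. The strong component of $v$ in $D_v$ is a strongly connected subset of $D_u$ that meets $S_u$ and avoids $u$. By induction on the depth, it lies in $S_u\setminus\{u\}$, and hence in $S_v$. This proves the claim.

Let $C$ be a cycle with a vertex in $S_v$ and a vertex outside $S_v$. By the claim, $C$ has a vertex before $v$. Walk from $v$ to $C$ inside $S_v$, and then follow $C$ until it first reaches a vertex $z$ before $v$. This walk contains a path from $v$ to $z$ whose internal vertices come after $v$, so $z\in Z_v$. As $Z_v$ is disjoint from $S_v$, it is a guard of $S_v$.
\end{proof}

\subsection{DAG-width}

By definition~\cite{BDHKO}, a digraph of DAG-width at most $t+1$ comes with an acyclic digraph $T$ and a bag $B_p\subseteq V$ of size at most $t+1$ for each node $p$ of $T$. Let $B_{\succeq p}$ be the union of the bags of the nodes reachable from $p$, including $p$. We need only the following properties:
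\begin{itemize}
\item every vertex of $D$ is in some bag;
\item if $p$ is a source of $T$, then no arc of $D$ leaves $B_{\succeq p}$;
\item if $pq$ is an arc of $T$, then every arc of $D$ leaving $B_{\succeq q}\setminus B_p$ ends in $B_p\cap B_q$.
\end{itemize}

\begin{lemma}\label{lem:dag}
If $D$ has DAG-width at most $t+1$, then $\gw(D)\le t$.
\end{lemma}

\begin{proof}
Call a triple $(S,Y,p)$ \emph{valid} if $Y\subseteq B_p$, the set $S$ is a strong component of $D-Y$, and $S\subseteq B_{\succeq p}$. Each strong component $S$ of $D$ meets $B_{\succeq p}$ for some source $p$. Since no arc leaves $B_{\succeq p}$, the triple $(S,\emptyset,p)$ is valid.

Suppose that $(S,Y,p)$ is valid and that $S$ avoids $B_p$. Then $S$ meets $R=B_{\succeq q}\setminus B_p$ for some arc $pq$ of $T$. Let $Y'=B_p\cap B_q$, and let $S'$ be the strong component of $D-Y'$ containing $S$. Every arc leaving $R$ ends in $Y'$, so $S'\subseteq R$. In particular $S'$ avoids $Y$, and thus $S'=S$. Hence $(S,Y',q)$ is valid. Since $T$ is acyclic, repeating this step leads to a valid triple $(S,Y,p)$ with the same set $S$ and with $S\cap B_p\neq\emptyset$.

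For this triple, choose $v\in S\cap B_p$ as the root of a subtree on $S$, and set $X_v=Y$. This set is a guard of $S$. It is contained in $B_p\setminus\{v\}$, so it has size at most $t$. For each strong component $S''$ of $D[S\setminus\{v\}]$, the triple $(S'',Y\cup\{v\},p)$ is valid. We build a subtree on $S''$ recursively and make its root a child of $v$. Doing this for every strong component of $D$ gives a guarded forest of width at most $t$.
\end{proof}

\section{Further work}\label{sec:further}

The factor $t$ in Theorem~\ref{thm:dtw} comes from using Corollary~\ref{cor:clear} once for each color of $\gamma$. We have no lower bound that grows with $t$ in this way.

\begin{question}
Is there an absolute constant $C$ such that every digraph $D$ has $(\dtw(D)+2)$-recoloring diameter at most $C\cdot n^2$?
\end{question}

Bartier, Bousquet, Feghali, Heinrich, Moore and Pierron~\cite{BBFHMP} conjectured that $d$-degenerate graphs have a linear recoloring diameter with $d+3$ colors. For directed treewidth, a linear bound is known with $2\cdot\dtw(D)+2$ colors~\cite{NPS}.

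\begin{question}
For fixed $t$, do digraphs of directed treewidth $t$ have a linear $(t+3)$-recoloring diameter?
\end{question}

Guard width may also be of interest for undirected graphs. For a bidirected graph, it is at most the treewidth by Lemma~\ref{lem:dtw}. It is also at most the maximum degree, as shown by the forest with no edges. So Theorem~\ref{thm:gw} applies to graphs in which both parameters are unbounded. More generally, Section~\ref{sec:guard} uses nothing about cycles except that they have at least two vertices. With guards defined in terms of hyperedges, Theorem~\ref{thm:gw} therefore holds for the colorings of any hypergraph whose hyperedges have size at least two. Which other natural classes have guard width equal to their degeneracy? Cereceda's conjecture holds in each of them.

\end{document}
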